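# A short proof of Tikaradze's theorem on the centre of infinitesimal Hecke algebras of $\mathfrak{sl}_2$ in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikaradze determined the centre of the infinitesimal Hecke algebra $H_z$ of $\mathfrak{sl}_2$ in characteristic $p>2$ when $\deg z<p-1$. We give a short proof that uses only the PBW basis. The main step, correcting $x^p$ to a central element, reduces to integrating a polynomial in one variable. We also shorten the proof that the Azumaya and smooth loci coincide.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>2$. Let $e,f,h$ be the standard basis of $\mathfrak g=\mathfrak{sl}_2$, and put $\Delta=h^2+4ef-2h$. For $z\in k[\Delta]$, the algebra $H=H_z$ of [Kh, EGG] is generated by $U\mathfrak g$ and $x,y$, with relations

$$[e,x]=[f,y]=0,\quad [e,y]=x,\quad [f,x]=y,\quad [h,x]=x,\quad [h,y]=-y,\quad [x,y]=z.$$

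Let $Z$ be its centre, and let $F^\bullet H$ be the filtration by degree in $x,y$. **Throughout, $z$ has degree less than $p-1$ as a polynomial in $\Delta$.**

**Theorem** (Tikaradze [T1, Theorem 2.1]). *There are central elements*

$$t_z=ey^2+hxy-fx^2-\tfrac12hz-\omega,\qquad x_p\in x^p+F^{p-1}H,\qquad y_p\in y^p+F^{p-1}H,$$

*with $\omega\in k[\Delta]$, such that $Z_0=k[e^p,f^p,h^p-h,x_p,y_p]$ is a polynomial ring in five variables and*

$$Z=Z_0\oplus Z_0t_z\oplus\dots\oplus Z_0t_z^{p-1}.$$

*In particular, $Z$ is generated by $e^p,f^p,h^p-h,x_p,y_p,t_z$, and $\operatorname{Spec}Z\to\operatorname{Spec}Z_0=\mathbb A^5$ is a finite flat cover of degree $p$.*

The cover is always ramified; see the end of §6.

### Previous work

The only earlier proof I know is the original one, which uses eight lemmas and two propositions. It takes $t_z$ from the characteristic-zero computation of Khare and Tikaradze [KT], and finds the centre of $H_0$ by noncommutative calculations. It then constructs $x_p$ by analysing maximal vectors, using the centre of $U\mathfrak g$, simple modules with regular semisimple $p$-character, and an anti-involution.

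Later work gives general results on Azumaya loci [T3] and Poisson centres [T4, Lemma 3.1]. These do not construct $x_p$. In [T3] the existence of central lifts of $p$-th powers is a hypothesis. In the $\mathfrak{gl}_n$ setting of [T2, T4], the $p$-th powers of vectors are already central.

### What is new

The theorem is Tikaradze's, and the contribution here is the proof. We give $x,y$ so large a weight that the associated graded algebra is commutative and its Poisson bracket does not involve $z$. Then:

- One change of variable computes both the Poisson centre and the Poisson centralizer of $e,x$ (Lemma 2).
- If a candidate $a$ for $x_p$ is not central, the leading term of $\operatorname{ad}a$ can be cancelled by integrating a polynomial with respect to $e$. A congruence shows that no division by $p$ occurs (Lemma 3). This is the main new step, and it replaces the whole analysis of maximal vectors.

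We also construct $t_z$ directly (Lemma 1). The proof occupies §§2–5. It uses no representation theory, no description of the centre of $U\mathfrak g$, and no result of [T1] or [KT].

Several ideas are borrowed. Seeking $x_p$ as a polynomial in $e,x$ with central coefficients comes from [T1]. Lifting central elements by showing that derivations are inner is a standard strategy, used for example in [T2]. Weighted filtrations, with weights for which the deformation survives in the Poisson bracket, appear in [T4, T5]. A quadratic substitution like the one in Lemma 1 is used by Levy [Le].

## 2. The filtration and the element $t_z$

Fix an integer $N\ge p$. Give $e,f,h$ weight $1$ and give $x,y$ weight $N$. Let $H_{\le m}$ be the span of the words of weight at most $m$. From now on, degrees and symbols of elements of $H$ refer to this filtration.

The ordered monomials in $e,f,h,x,y$ form a basis of $H$. This is the PBW property [Kh, EGG]. It holds in every characteristic by the diamond lemma [Be]: the only Jacobi conditions involving $z$ are $[u,z]=\operatorname{tr}(u)z$ for $u\in\mathfrak g$, and both sides vanish.

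Thus $S=\operatorname{gr}H$ is the commutative polynomial ring $k[e,f,h,x,y]$. The commutator induces a Poisson bracket of degree $-1$ on $S$. On generators it is given by the defining relations of $H$, except that

$$\{x,y\}=0,$$

because $z$ has weight at most $2p-4<2N-1$. The symbol of a central element of $H$ is Poisson central. So is every element of $S^p=k[e^p,f^p,h^p,x^p,y^p]$.

The identity $\operatorname{ad}(u^p)=(\operatorname{ad}u)^p$, evaluated on the generators, shows that $e^p$, $f^p$ and $h^p-h$ are central in $H$.

**Lemma 1.** *Let*

$$\tau=ey^2+\tfrac12h(xy+yx)-fx^2=ey^2+hxy-fx^2-\tfrac12hz.$$

*There is a polynomial $\omega$ in $\Delta$, of degree at most $p-1$, such that $t_z=\tau-\omega$ is central. The symbol of $t_z$ is*

$$t=ey^2+hxy-fx^2\in S.$$

*Proof.* The relations give $[e,\tau]=[f,\tau]=0$. Since $y=[f,x]$, it suffices to solve $[\omega,x]=[\tau,x]$. Put $v=hx+2ey$. Then

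$$\begin{aligned}[\tau,x]&=-e(yz+zy)-\tfrac12h(xz+zx)+\tfrac12(x^2y+xyx)-yx^2\\&=-\tfrac12(zv+vz)+zx+\tfrac12xz.\end{aligned}\tag{1}$$

For $D=\operatorname{ad}\Delta$ we have

$$Dx=2v-3x,\qquad Dy=4fx-2hy-3y,\qquad Dv=h\,Dx+2e\,Dy=2\Delta x+v.$$

With $\lambda(T)=\frac14(T-1)(T+3)$, this gives

$$v=\tfrac12(D+3)x,\qquad \Delta x=\lambda(D)x,\qquad x\Delta=\Delta x-Dx=\lambda(-D)x.$$

For a polynomial $g$, write $g^\pm(T)=g(\lambda(\pm T))$. The operator $D$ commutes with left and right multiplication by $\Delta$. So, on the space $k[D]x$, left and right multiplication by $g(\Delta)$ are $g^+(D)$ and $g^-(D)$ respectively. By (1), it is therefore enough to solve

$$\omega^+-\omega^-=\tfrac14\big((1-T)z^+-(1+T)z^-\big)\quad\text{in }k[T].$$

The right side is an odd polynomial of degree at most $2p-3$. For $1\le m\le p-1$, the polynomial $\lambda(T)^m-\lambda(-T)^m$ is odd, with nonzero leading term $4^{1-m}mT^{2m-1}$. These polynomials span the odd polynomials of degree at most $2p-3$, so $\omega$ exists. Its weight is at most $2p-2<2N+1$, so $t_z$ has symbol $t$. ∎

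The polynomial $\omega$ is unique up to a constant, since $(h^2+4ef)^m$ does not Poisson commute with $x$ for $0<m<p$. So, up to a constant, $t_z$ is the element used in [T1], where the first term $ey^2$ is misprinted as $ex^2$.

## 3. Two Poisson centralizers

**Lemma 2.**

*(a) If $w\in S$ and $\{x,w\}=\{e,w\}=0$, then $w\in k[e,x,f^p,h^p,y^p,t]$.*

*(b) The Poisson centre of $S$ is $\bigoplus_{i=0}^{p-1}S^pt^i$.*

*Proof.* After inverting $x$, we may replace the variable $f$ by $t$:

$$S[x^{-1}]=k[x^{\pm1},y,e,h,t].$$

Since $t$ is Poisson central, in these coordinates we have

$$\begin{aligned}\{x,\cdot\}&=-x\partial_h,&\{e,\cdot\}&=x\partial_y-2e\partial_h,\\ \{y,\cdot\}&=-x\partial_e+y\partial_h,&\{h,\cdot\}&=x\partial_x-y\partial_y+2e\partial_e.\end{aligned}$$

An element $w$ as in (a) is thus killed by $\partial_h$ and $\partial_y$, so it lies in $k[x^{\pm1},y^p,e,h^p,t]$. If $w$ is Poisson central, it is also killed by $\partial_e$ and $\partial_x$, so it lies in $k[x^{\pm p},y^p,e^p,h^p,t]$.

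Put $B=k[e,x,f^p,h^p,y^p]$. Since $t^p\in S^p\subset B$, we can write

$$w=\sum_{i=0}^{p-1}b_it^i,\qquad b_i\in B[x^{-1}],$$

with $b_i\in S^p[x^{-p}]$ in the central case.

Let $m\ge0$ be least such that all $x^mb_i$ lie in $B$. If $m>0$, multiply by $x^m$ and set $x=0$. This gives

$$0=\sum_{i=0}^{p-1}\beta_i\,(ey^2)^i,\qquad \beta_i\in k[e,f^p,h^p,y^p]\text{ not all zero}.$$

That is impossible, because all exponents of $y$ in the $i$-th summand are congruent to $2i$ modulo $p$. Hence all $b_i$ lie in $B$, which proves (a).

In the central case, $b_i\in B\cap S^p[x^{-p}]=S^p$. Conversely, every $S^pt^i$ is Poisson central. The sum in (b) is direct because $t$ is one of the coordinates of $S[x^{-1}]$. ∎

## 4. Correcting $x^p$

Let $C=Z[e,x]$, a commutative subalgebra of $H$. Call $a\in H$ a *candidate* if $a\in x^p+Ce$, the symbol of $a$ is $x^p$, and $[h,a]=0$. For example, $x^p$ is a candidate.

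**Lemma 3.** *Some candidate is central.*

*Proof.* For a noncentral candidate $a$, put

$$r=r(a)=\max_{u\in\{e,f,h,x,y\}}\big(\deg[a,u]-\deg u\big),$$

where $\deg0=-\infty$. Then $r\ge-N$. Also $r\le pN-2$, because the symbol $x^p$ is Poisson central. It suffices to find another candidate that is central or has smaller $r$.

*Step 1: the leading term of $\operatorname{ad}a$.* By the Leibniz rule, $[a,H_{\le m}]\subset H_{\le m+r}$ for all $m$. So $\operatorname{ad}a$ induces a nonzero derivation $\xi$ of $S$, homogeneous of degree $r$. By the Jacobi identity, $\xi$ is also a derivation of the Poisson bracket.

Since $a$ commutes with $e,h,x,t_z$, the derivation $\xi$ kills $e,h,x,t$. The equation $\xi(t)=0$ reads

$$(2ey+hx)\,\xi(y)=x^2\,\xi(f).\tag{2}$$

As $x$ does not divide $2ey+hx$, we get $\xi(y)=x^2w$, where $w\in S$ is homogeneous of degree

$$r-N<(p-1)N.\tag{3}$$

Applying $\xi$ to $\{x,y\}=0$, $\{e,y\}=x$ and $\{h,y\}=-y$ gives

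$$\{x,w\}=\{e,w\}=0,\qquad \{h,w\}=-3w.$$

By Lemma 2(a), $w$ is a linear combination of monomials in $e,x,f^p,h^p,y^p,t$. Each such monomial is homogeneous and is an eigenvector of $\{h,\cdot\}$. We may therefore keep only those of degree $r-N$ and eigenvalue $-3$. By (3), none of these involves $y^p$ or $x^{p-1}$. Thus

$$w=\sum c_{ij}\,e^ix^j,\qquad 0\le j\le p-2,\quad 2i+j\equiv-3\pmod p,\tag{4}$$

with $c_{ij}\in k[f^p,h^p,t]$ homogeneous.

*Step 2: integration.* For every pair $(i,j)$ in (4),

$$2(i+1)\equiv-(j+1)\not\equiv0\pmod p.\tag{5}$$

So we may define

$$b=\sum\frac{\tilde c_{ij}}{i+1}\,e^{i+1}x^{j+1}\in Ce,$$

where $\tilde c_{ij}\in Z$ is obtained from $c_{ij}$ by substituting $f^p,\ h^p-h,\ t_z$ for $f^p,\ h^p,\ t$. By (5), $b$ commutes with $h$. Its degree is $r+1<pN$. Hence $a-b$ is a candidate.

Let $\bar b$ be the symbol of $b$. The derivation $\{\bar b,\cdot\}$ kills $e,h,x,t$, and

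$$\{\bar b,y\}=\sum c_{ij}\,e^ix^{j+2}=x^2w=\xi(y).$$

It also satisfies (2), so it agrees with $\xi$ on $f$. Therefore $\{\bar b,\cdot\}=\xi$, which means that

$$\deg[a-b,u]<r+\deg u$$

for every generator $u$. So either $a-b$ is central or $r(a-b)<r$. ∎

*Example.* For $p=3$ and $z=\Delta$, one finds $[x^3,y]=2x^2-4e\Delta$. So $w=2$ and $b=2ex$, and one step gives the central element $x^3-2ex$.

## 5. Proof of the Theorem

Let $x_p$ be a central candidate. The assignment

$$\theta:(e,f,h,x,y)\mapsto(-f,-e,-h,y,-x)$$

fixes $\Delta$ and defines a filtered automorphism of $H$. So $y_p=\theta(x_p)$ is central, with symbol $y^p$. A word of weight less than $pN$ contains fewer than $p$ letters from $\{x,y\}$. Hence $x_p-x^p$ and $y_p-y^p$ lie in $F^{p-1}H$.

Consider the central elements

$$(e^p)^{n_1}(f^p)^{n_2}(h^p-h)^{n_3}\,x_p^{n_4}\,y_p^{n_5}\,t_z^{\,i},\qquad n_1,\dots,n_5\ge0,\quad 0\le i<p.$$

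By Lemma 2(b), their symbols form a basis of the Poisson centre of $S$. In particular, the elements are linearly independent. The symbol of any nonzero element of $Z$ is Poisson central, so by induction on the degree they span $Z$. They are therefore a basis of $Z$, which is the assertion of the Theorem. ∎

## 6. Supplement: the Azumaya locus

The proof of the Theorem is complete. The property $x_p\in x^p+He$ also gives a short proof of the second theorem of [T1].

**Corollary** ([T1, Theorem 2.2]). *The Azumaya locus of $H$ is the smooth locus of $\operatorname{Max}Z$.*

As in [T1] and [T3], we use the following results of Brown and Goodearl [BG, Proposition 3.1 and Theorem 3.8]. Let $A$ be a prime affine $k$-algebra, finite over its centre, of PI degree $n$.

1. Simple $A$-modules have dimension at most $n$. A simple module has dimension $n$ exactly when its central character lies in the Azumaya locus, which is open.
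2. If $A$ is Auslander-regular and Macaulay, and the non-Azumaya locus has codimension at least $2$, then the Azumaya and smooth loci coincide.

The eigenvalue argument below is from [T1]. The Jordan block argument replaces its separate treatments of semisimple and nilpotent $p$-characters.

*Proof.* Since $\operatorname{gr}H$ is a polynomial ring with positive weights, $H$ is a Noetherian domain that is Auslander-regular and Macaulay (see [SZ, §4]). Taking symbols shows that $H$ is free of rank $p^5$ over $Z_0$. So it has rank $p^4$ over $Z$, and PI degree $p^2$. It remains to show that the non-Azumaya locus $Y$ has dimension at most $3$.

Let $M$ be a simple module on which $e^p=0$ and $x_p\ne0$. The space $W=\ker(e|_M)$ is nonzero and stable under $h$ and $x$. On $W$ we have $x^p=x_p$, so $x$ is invertible there. Since $x$ raises eigenvalues of $h$ by $1$, we get $\dim W\ge p$. For $m\in W$,

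$$e^{p-1}y^{p-1}m=(\operatorname{ad}e)^{p-1}(y^{p-1})\,m=(p-1)!\,x^{p-1}m.$$

Thus $W\subset e^{p-1}M$, so every Jordan block of $e$ has size $p$. Hence $\dim M=p\dim W\ge p^2$. Using $\theta$ as well, we conclude that at every point of $Y$,

$$e^p=0\ \Rightarrow\ x_p=0,\qquad\qquad f^p=0\ \Rightarrow\ y_p=0.\tag{6}$$

The group $SL_2(k)$ acts on $H$ by automorphisms and preserves $Y$. The projection

$$Y\to\operatorname{Max}k[e^p,f^p,h^p-h]$$

is equivariant, and its target is the Frobenius twist of $\mathfrak g^*\cong\mathfrak g$. Each fibre is finite over the plane with coordinates $x_p,y_p$.

Every point of the target is conjugate to one with $e^p=0$. So by (6), all fibres have dimension at most $1$. Outside the two-dimensional nilpotent cone, every point is conjugate to one with $e^p=f^p=0$, so the fibres there are finite. Hence $\dim Y\le\max(2+1,\,3+0)=3$. ∎

**The cover is ramified.** Let $\partial=d/dT$ act on $k[T]/(T^p)$. The operators

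$$e=\tfrac12\partial^2,\qquad f=-\tfrac12T^2,\qquad h=-T\partial-\tfrac12$$

define a $\mathfrak g$-module on which $\Delta=-\frac34$. Choose $c\in k$ with $c^2=z(-\frac34)$. Setting $x=c\partial$ and $y=cT$ gives an $H$-module of dimension $p<p^2$. So $Y$ is nonempty, and $\operatorname{Spec}Z$ is singular by the Corollary. The cover $\operatorname{Spec}Z\to\mathbb A^5$ is therefore not étale.
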